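# A Short Proof of the Spectral Efficiency Bound for Cell-Free Massive MIMO With Channel Aging

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give a short proof of the closed-form uplink spectral efficiency (SE) bound of Zheng, Zhang, Björnson and Ai for cell-free (CF) massive multiple-input multiple-output (MIMO) with channel aging, spatial correlation and pilot contamination. Earlier derivations of such bounds split the detector output by user and evaluate Gaussian fourth moments. We instead superpose two independent realizations of the network that carry the same data. The superposition has the same distribution as either realization, so the total output power satisfies a linear equation involving only second-order statistics. Solving it gives the interference and noise terms of the bound all at once. The same equation yields the coherent and non-coherent downlink bounds.

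## I. Introduction

Cell-free massive MIMO serves user equipments (UEs) jointly from many distributed access points (APs) connected to a central processing unit (CPU) [1]. With maximum-ratio combining at the APs and large-scale fading decoding (LSFD) at the CPU, an achievable SE can be written in terms of the channel statistics [2]. When the UEs move, the channels age between the pilot and the data. The authors of [3] obtained a closed-form uplink SE that covers aging, spatial correlation and pilot contamination together [3, Theorem 1], along with two downlink counterparts.

The proof in [3] splits the detector output into five kinds of terms and proceeds through six moment computations. It separates each channel into an estimate and an error, treats pilot-sharing UEs as a separate case, and expands double sums over APs. It also quotes a formula for Gaussian quadratic forms [4, Lemma B.14].

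Shorter derivations exist for cellular block-fading models, and they can be adapted to [3] by stacking the APs. The authors of [5] handle any combiner that is linear in the pilot signal, using two cases and a quadratic-form formula. In [6], their result is written with the covariance matrix of the whole received signal. The shortest derivation known to us is the recent one in [7, Lemma 1]. It starts from the use-and-then-forget (UatF) bound, which contains one fourth moment for each UE, and expands that moment entry by entry into the three pairings of Isserlis' theorem [8].

All these proofs decompose the output by UE and rest on a fourth-moment formula. We show that both steps can be dropped. The contributions are as follows:

- We find the total power of the detector output from one linear equation (Lemma 1). The only distributional property used is that a normalized sum of two independent copies of a circularly symmetric Gaussian vector, with any relative phase, has the original distribution.
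- We deduce [3, Theorem 1] in full by inserting two covariance identities. The proof has no estimation errors, sums over pairs of APs, or separate terms for beamforming uncertainty and aging.
- We obtain [3, Theorems 2 and 3] from the same lemma by exchanging the roles of the channel and its estimate.

The contribution is the derivation. The identity in Lemma 1 could also be deduced from [8], and its block-fading form is visible in [6]. The stability property that we use is classical [9], and mixing independent copies is a standard device in the decoupling of Gaussian chaos [10]. Lemma 2 is the known UatF bound [4], [11], [12], whose short proof we include.

Section II sets up the model. Sections III and IV state the uplink and downlink results, and Section V concludes. The proofs are in Appendices A and B.

**Notation:** The superscripts $*$ and $\mathrm H$ denote the conjugate and the conjugate transpose, and $\mathrm j=\sqrt{-1}$. We write $\mathrm{col}_l(\mathbf x_l)$ for the stack of $\mathbf x_1,\dots,\mathbf x_L$, and $\mathrm{diag}_l(\mathbf X_l)$ for the block-diagonal matrix with blocks $\mathbf X_1,\dots,\mathbf X_L$. We set $\mathbf C_{\mathbf x}=\mathbb E\{\mathbf x\mathbf x^{\mathrm H}\}$ and call $\mathbb E\{|r|^2\}$ the power of $r$. The circularly symmetric Gaussian distribution $\mathcal{CN}(\mathbf 0,\mathbf R)$ may have singular $\mathbf R$.

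## II. System Model

We use the model of [3], with $L$ APs of $N$ antennas each and $K$ single-antenna UEs. A resource block has $\tau_c$ time instants. The first $\tau_p$ carry pilots, and data transmission starts at $\lambda=\tau_p+1$. Coding is performed across independent, identically distributed blocks. UE $i$ sends its pilot at instant $t_i\le\tau_p$ with power $p_i$, and $\mathcal P_k=\{i:t_i=t_k\}$.

### A. Channel Aging

The channel between UE $i$ and AP $l$ at instant $\lambda$ is $\mathbf h_{il}[\lambda]\sim\mathcal{CN}(\mathbf 0,\mathbf R_{il})$. At the pilot instant $n=t_i$ and at the data instants $n\ge\lambda$, it is

$$
\mathbf h_{il}[n]=\rho_i[|n-\lambda|]\,\mathbf h_{il}[\lambda]+\sqrt{1-\rho_i^2[|n-\lambda|]}\;\mathbf u_{il}[n], \tag{1}
$$

with innovation $\mathbf u_{il}[n]\sim\mathcal{CN}(\mathbf 0,\mathbf R_{il})$. Here $\rho_i[n]=J_0(2\pi f_{D,i}T_sn)$, where $J_0$ is the Bessel function, $f_{D,i}$ the Doppler shift and $T_s$ the sampling time. The vectors $\mathbf h_{il}[\lambda]$, the innovations, the noise and the data symbols are mutually independent. Hence every $\mathbf h_{il}[n]$ has covariance $\mathbf R_{il}$, and

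$$
\mathbb E\{\mathbf h_{il}[n]\mathbf h_{il}^{\mathrm H}[t_i]\}=\rho_i[n-\lambda]\,\rho_i[\lambda-t_i]\,\mathbf R_{il},\qquad n\ge\lambda. \tag{2}
$$

### B. Uplink Channel Estimation

At instant $t_k$, AP $l$ observes

$$
\mathbf z_l[t_k]=\sum_{i\in\mathcal P_k}\sqrt{p_i}\,\mathbf h_{il}[t_k]+\mathbf w_l[t_k],
$$

where $\mathbf w_l[t_k]\sim\mathcal{CN}(\mathbf 0,\sigma^2\mathbf I_N)$. All noise variances are positive. The inverse covariance of this observation is $\boldsymbol\Psi_{kl}=(\sum_{i\in\mathcal P_k}p_i\mathbf R_{il}+\sigma^2\mathbf I_N)^{-1}$. The minimum mean square error estimate of $\mathbf h_{kl}[\lambda]$ is

$$
\hat{\mathbf h}_{kl}=\rho_k[\lambda-t_k]\sqrt{p_k}\,\mathbf R_{kl}\boldsymbol\Psi_{kl}\mathbf z_l[t_k]. \tag{3}
$$

For $i\in\mathcal P_k$, define

$$
\bar{\mathbf Q}_{kil}=\rho_k[\lambda-t_k]\,\rho_i[\lambda-t_i]\sqrt{p_kp_i}\,\mathbf R_{il}\boldsymbol\Psi_{kl}\mathbf R_{kl}.
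$$

Set $\bar{\mathbf Q}_{kil}=\mathbf 0$ for $i\notin\mathcal P_k$, and let $\mathbf Q_{kl}=\bar{\mathbf Q}_{kkl}$. The only term of $\mathbf z_l[t_k]$ that can be correlated with $\mathbf h_{il}[n]$ is the pilot of UE $i$, which is present when $i\in\mathcal P_k$. Thus (2) and (3) give

$$
\mathbb E\{\hat{\mathbf h}_{kl}\hat{\mathbf h}_{kl}^{\mathrm H}\}=\mathbf Q_{kl},\qquad
\mathbb E\{\mathbf h_{il}[n]\hat{\mathbf h}_{kl}^{\mathrm H}\}=\rho_i[n-\lambda]\,\bar{\mathbf Q}_{kil},\quad n\ge\lambda. \tag{4}
$$

Channels, estimates and noise vectors are complex-linear functions of independent $\mathcal{CN}$ vectors. They are therefore jointly circularly symmetric Gaussian, and those belonging to different APs are independent.

## III. Uplink Data Transmission

In this section, we state the main result. At a data instant $n$, AP $l$ receives

$$
\mathbf y_l[n]=\sum_{i=1}^K\sqrt{p_{\mathrm u}\eta_i}\,\mathbf h_{il}[n]s_i[n]+\mathbf w_l[n],
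$$

where $s_i[n]\sim\mathcal{CN}(0,1)$, $p_{\mathrm u}$ is the maximum transmit power, $0\le\eta_i\le1$, and $\mathbf w_l[n]\sim\mathcal{CN}(\mathbf 0,\sigma_{\mathrm u}^2\mathbf I_N)$. With deterministic LSFD weights $\mathbf a_k[n]=\mathrm{col}_l(a_{kl}[n])\in\mathbb C^L$, the CPU forms

$$
\hat s_k[n]=\sum_{l=1}^La_{kl}^*[n]\,\hat{\mathbf h}_{kl}^{\mathrm H}\mathbf y_l[n]. \tag{5}
$$

**Theorem 1** ([3, Theorem 1]). *For any choice of weights, decoding from (5) achieves the SE*

$$
\mathrm{SE}_k^{\mathrm{CF}}=\frac1{\tau_c}\sum_{n=\lambda}^{\tau_c}\log_2\!\left(1+\mathrm{SINR}_k^{\mathrm{CF}}[n]\right),
$$

*which is therefore a lower bound on the capacity of UE $k$. With $\mathbf a=\mathbf a_k[n]$,*

$$
\mathrm{SINR}_k^{\mathrm{CF}}[n]=\frac{\rho_k^2[n-\lambda]\,p_{\mathrm u}\eta_k\,|\mathbf a^{\mathrm H}\mathbf b_k|^2}
{p_{\mathrm u}\sum\limits_{i=1}^K\eta_i\,\mathbf a^{\mathrm H}\boldsymbol\Gamma_{ki}\mathbf a
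+p_{\mathrm u}\sum\limits_{i\in\mathcal P_k\setminus\{k\}}\rho_i^2[n-\lambda]\,\eta_i\,|\mathbf a^{\mathrm H}\mathbf c_{ki}|^2
+\sigma_{\mathrm u}^2\,\mathbf a^{\mathrm H}\boldsymbol\Lambda_k\mathbf a}, \tag{6}
$$

*where*

$$
\begin{aligned}
\mathbf b_k&=\mathrm{col}_l\big(\mathrm{tr}(\mathbf Q_{kl})\big),&
\mathbf c_{ki}&=\mathrm{col}_l\big(\mathrm{tr}(\bar{\mathbf Q}_{kil})\big),\\
\boldsymbol\Gamma_{ki}&=\mathrm{diag}_l\big(\mathrm{tr}(\mathbf Q_{kl}\mathbf R_{il})\big),&
\boldsymbol\Lambda_k&=\mathrm{diag}_l\big(\mathrm{tr}(\mathbf Q_{kl})\big).
\end{aligned}
$$

*Proof:* See Appendix A. ∎

If $\mathbf a^{\mathrm H}\boldsymbol\Lambda_k\mathbf a=0$, the output (5) vanishes and (6) is read as zero. Otherwise the denominator is positive.

**Remark 1.** The proof explains the form of (6). The first and last terms of the denominator add up to the power that the CPU would see if it combined the data of one block using the estimates of an independent block. The numerator and the middle term come from the mean gains of the UEs.

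**Remark 2.** Aging enters the proof only through (2). Suppose that the channels remain jointly circularly symmetric Gaussian, independent across UE–AP pairs, and of covariance $\mathbf R_{il}$, but that the right side of (2) is $\kappa_i[n]\mathbf R_{il}$. For the same detector, the proof then gives (6) with the factor $\rho_i[n-\lambda]\rho_i[\lambda-t_i]$ in each product $\rho_i[n-\lambda]\mathbf c_{ki}$ replaced by $\kappa_i[n]$. This includes $i=k$, since $\mathbf b_k=\mathbf c_{kk}$. The exact Jakes correlation $\kappa_i[n]=\rho_i[n-t_i]$ is one example.

## IV. Downlink Data Transmission

In this section, we state the two downlink results. UE $k$ receives

$$
r_k[n]=\sum_{l=1}^L\mathbf h_{kl}^{\mathrm H}[n]\mathbf x_l[n]+w_k[n],\qquad
\mathbf x_l[n]=\sum_{i=1}^K\sqrt{p_{\mathrm d}\mu_{il}}\,\hat{\mathbf h}_{il}\,q_{il}[n],
$$

where $q_{il}[n]\sim\mathcal{CN}(0,1)$ and $w_k[n]\sim\mathcal{CN}(0,\sigma_{\mathrm d}^2)$. The coefficients $\mu_{il}\ge0$ are chosen to meet the power limit $p_{\mathrm d}$ at each AP. For fixed $k$ and $n$, put

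$$
d_{il}=\rho_k[n-\lambda]\sqrt{p_{\mathrm d}\mu_{il}}\;\mathrm{tr}(\bar{\mathbf Q}_{kil}),\qquad
\Omega=p_{\mathrm d}\sum_{i=1}^K\sum_{l=1}^L\mu_{il}\,\mathrm{tr}(\mathbf Q_{il}\mathbf R_{kl})+\sigma_{\mathrm d}^2 .
$$

### A. Coherent Downlink Transmission

Here all APs send the same symbol $q_{il}[n]=q_i[n]$ to UE $i$.

**Theorem 2** ([3, Theorem 2]). *UE $k$ achieves the SE $\frac1{\tau_c}\sum_{n=\lambda}^{\tau_c}\log_2(1+\mathrm{SINR}_k^{\mathrm{coh}}[n])$, where*

$$
\mathrm{SINR}_k^{\mathrm{coh}}[n]=\frac{\big|\sum_ld_{kl}\big|^2}{\Omega+\sum_{i\in\mathcal P_k\setminus\{k\}}\big|\sum_ld_{il}\big|^2}. \tag{7}
$$

*Proof:* See Appendix B. ∎

### B. Non-coherent Downlink Transmission

Here the $KL$ symbols $q_{il}[n]$ are independent.

**Theorem 3** ([3, Theorem 3]). *With successive interference cancellation, UE $k$ achieves the SE $\frac1{\tau_c}\sum_{n=\lambda}^{\tau_c}\log_2(1+\mathrm{SINR}_k^{\mathrm{nc}}[n])$, where*

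$$
\mathrm{SINR}_k^{\mathrm{nc}}[n]=\frac{\sum_l|d_{kl}|^2}{\Omega+\sum_{i\in\mathcal P_k\setminus\{k\}}\sum_l|d_{il}|^2}. \tag{8}
$$

*Proof:* See Appendix B. ∎

## V. Conclusions

We have reproved the uplink SE bound of [3] for CF massive MIMO with channel aging, in its full generality, together with its two downlink counterparts. The Gaussian analysis consists of one linear equation for the total output power, obtained by superposing two independent realizations of the network. The details of pilots, aging and spatial correlation enter only through covariances. A possible next step is to apply the same superposition to the random part of Rician channels.

## Appendix A: Proof of Theorem 1

*1) Compute the output power:*

**Lemma 1.** *Let $\mathcal G=(\mathbf v,\mathbf g_1,\dots,\mathbf g_M,\mathbf w)$ be jointly circularly symmetric Gaussian vectors of equal length, with $\mathbb E\{\mathbf v^{\mathrm H}\mathbf w\}=0$. Let $\mathbf s\sim\mathcal{CN}(\mathbf 0,\mathbf I_M)$ be independent of $\mathcal G$, and put*

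$$
\mathbf y=\sum_i\mathbf g_is_i+\mathbf w,\qquad r=\mathbf v^{\mathrm H}\mathbf y,\qquad m_i=\mathbb E\{\mathbf v^{\mathrm H}\mathbf g_i\}.
$$

*Then*

$$
\mathbb E\{rs_i^*\}=m_i,\qquad
P\triangleq\mathbb E\{|r|^2\}=\sum_i|m_i|^2+\mathrm{tr}(\mathbf C_{\mathbf v}\mathbf C_{\mathbf y}). \tag{9}
$$

*Proof:* We have $\mathbb E\{r\mid\mathbf s\}=\sum_im_is_i$, which gives the first identity.

Take a copy $\mathcal G'$ of $\mathcal G$, independent of $(\mathcal G,\mathbf s)$, and form $\mathbf y'$ and $r'$ from $\mathcal G'$ and the *same* symbols $\mathbf s$. For every $\theta$, the superposition $(\mathcal G+e^{\mathrm j\theta}\mathcal G')/\sqrt2$ is circularly symmetric Gaussian, has the covariance of $\mathcal G$, and is independent of $\mathbf s$. The output that it produces,

$$
\tfrac12(\mathbf v+e^{\mathrm j\theta}\mathbf v')^{\mathrm H}(\mathbf y+e^{\mathrm j\theta}\mathbf y')
=\tfrac12\left(r+r'+e^{\mathrm j\theta}\,\mathbf v^{\mathrm H}\mathbf y'+e^{-\mathrm j\theta}\,\mathbf v'^{\mathrm H}\mathbf y\right),
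$$

therefore has power $P$. Average this power over $\theta\in[0,2\pi)$. Since $1$, $e^{\mathrm j\theta}$ and $e^{-\mathrm j\theta}$ are orthonormal,

$$
4P=\mathbb E\{|r+r'|^2\}+\mathbb E\{|\mathbf v^{\mathrm H}\mathbf y'|^2\}+\mathbb E\{|\mathbf v'^{\mathrm H}\mathbf y|^2\}.
$$

Given $\mathbf s$, the outputs $r$ and $r'$ are independent with mean $\sum_im_is_i$, so $\mathbb E\{rr'^*\}=\sum_i|m_i|^2$. Each of the last two terms involves two independent vectors, and hence equals $\mathrm{tr}(\mathbf C_{\mathbf v}\mathbf C_{\mathbf y})$. Thus

$$
4P=2P+2\sum_i|m_i|^2+2\,\mathrm{tr}(\mathbf C_{\mathbf v}\mathbf C_{\mathbf y}).
$$

As Gaussian variables have moments of all orders, $P$ is finite, and (9) follows. ∎

*2) Bound the mutual information:*

**Lemma 2** (UatF bound). *If $s\sim\mathcal{CN}(0,1)$, $\mathbb E\{rs^*\}=m$ and $\mathbb E\{|r|^2\}=P>|m|^2$, then*

$$
I(s;r)\ge\log_2\frac{P}{P-|m|^2}=\log_2\!\left(1+\frac{|m|^2}{P-|m|^2}\right).
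$$

*Proof:* The variable $\varepsilon=s-m^*r/P$ has power $1-|m|^2/P$. Conditioning does not increase the differential entropy $\mathfrak h$, and the Gaussian distribution maximizes it for a given power. Hence

$$
I(s;r)=\mathfrak h(s)-\mathfrak h(\varepsilon\mid r)\ge\log_2(\pi e)-\log_2\!\big(\pi e(1-|m|^2/P)\big). \qquad ∎
$$

*3) Insert the channel statistics:* Fix $k$ and $n$, and write $a_l=a_{kl}[n]$. Apply Lemma 1 with $M=K$ and

$$
\mathbf v=\mathrm{col}_l(a_l\hat{\mathbf h}_{kl}),\qquad
\mathbf g_i=\sqrt{p_{\mathrm u}\eta_i}\,\mathrm{col}_l(\mathbf h_{il}[n]),\qquad
\mathbf w=\mathrm{col}_l(\mathbf w_l[n]).
$$

Then $\mathbf w$ is independent of $\mathbf v$, and $r=\hat s_k[n]$. By (4) and the independence of the APs, $\mathbf C_{\mathbf v}=\mathrm{diag}_l(|a_l|^2\mathbf Q_{kl})$. The $l$th diagonal block of $\mathbf C_{\mathbf y}$ is $p_{\mathrm u}\sum_i\eta_i\mathbf R_{il}+\sigma_{\mathrm u}^2\mathbf I_N$. Together with the second identity in (4), this gives

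$$
\mathrm{tr}(\mathbf C_{\mathbf v}\mathbf C_{\mathbf y})=p_{\mathrm u}\sum_{i=1}^K\eta_i\,\mathbf a^{\mathrm H}\boldsymbol\Gamma_{ki}\mathbf a+\sigma_{\mathrm u}^2\,\mathbf a^{\mathrm H}\boldsymbol\Lambda_k\mathbf a,\qquad
m_i=\sqrt{p_{\mathrm u}\eta_i}\,\rho_i[n-\lambda]\,\mathbf a^{\mathrm H}\mathbf c_{ki}.
$$

Recall that $\mathbf c_{kk}=\mathbf b_k$ and that $\mathbf c_{ki}=\mathbf 0$ for $i\notin\mathcal P_k$. Hence $|m_k|^2$ is the numerator of (6) and, by (9), $P-|m_k|^2$ is its denominator. Lemma 2 gives

$$
I(s_k[n];\hat s_k[n])\ge\log_2\!\left(1+\mathrm{SINR}_k^{\mathrm{CF}}[n]\right).
$$

For each $n$, the map from $s_k[n]$ to $\hat s_k[n]$ is a memoryless channel across blocks. By the channel coding theorem, every rate below its mutual information is achievable under the power constraint [13, Ch. 7]. Using one code for each $n=\lambda,\dots,\tau_c$ and dividing by $\tau_c$ proves the theorem. ∎

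## Appendix B: Proof of Theorems 2 and 3

Fix $k$ and $n$. We apply Lemma 1 with $\mathbf v=\mathrm{col}_l(\mathbf h_{kl}[n])$, $\mathbf y=\mathrm{col}_l(\mathbf x_l[n])$ and $\mathbf w=\mathbf 0$. The independent noise $w_k[n]$ then adds $\sigma_{\mathrm d}^2$ to the power and leaves the correlations with the symbols unchanged.

In both transmission modes, $\mathbf C_{\mathbf v}=\mathrm{diag}_l(\mathbf R_{kl})$, and the $l$th diagonal block of $\mathbf C_{\mathbf y}$ is $p_{\mathrm d}\sum_i\mu_{il}\mathbf Q_{il}$. Hence $\mathrm{tr}(\mathbf C_{\mathbf v}\mathbf C_{\mathbf y})+\sigma_{\mathrm d}^2=\Omega$. Since $\boldsymbol\Psi_{il}=\boldsymbol\Psi_{kl}$ for $i\in\mathcal P_k$, we have $\bar{\mathbf Q}_{ikl}^{\mathrm H}=\bar{\mathbf Q}_{kil}$, and (4) gives

$$
\sqrt{p_{\mathrm d}\mu_{il}}\;\mathbb E\{\mathbf h_{kl}^{\mathrm H}[n]\hat{\mathbf h}_{il}\}=d_{il}.
$$

*1) Coherent transmission:* There are $K$ symbols, with mean gains $m_i=\sum_ld_{il}$. The received power is $\Omega+\sum_i|m_i|^2$, and Lemma 2 gives (7).

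*2) Non-coherent transmission:* There are $KL$ symbols, with mean gains $d_{il}$, so the received power is $P_0=\Omega+\sum_{i,l}|d_{il}|^2$. Put $P_l=P_{l-1}-|d_{kl}|^2$ for $l=1,\dots,L$. As in [3], the UE decodes its streams in turn and subtracts $d_{kl}q_{kl}[n]$ after stream $l$.

Before stream $l$ is decoded, the remaining signal has power $P_{l-1}$ and correlation $d_{kl}$ with $q_{kl}[n]$. By Lemma 2, that stream supports the rate $\log_2(P_{l-1}/P_l)$. These rates sum to $\log_2(P_0/P_L)$, which equals $\log_2(1+\mathrm{SINR}_k^{\mathrm{nc}}[n])$ by (8).

In both modes, coding separately for each $n$ as in Appendix A completes the proof. ∎
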